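# All local conservation laws and symmetries of ideal fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all local conservation laws, of arbitrary differential order, of the Euler equations on a Riemannian manifold of any dimension $n\ge2$. The fluid may be adiabatic, barotropic or incompressible. Every conservation law is the sum of a classical kinematic law and a classical Casimir. We also prove that every generalized symmetry is a point symmetry, and we determine all advected scalars, vectors and forms. For compressible flow we find all conserved integrals on moving surfaces. This solves the classification problem posed by Anco, Dar and Tufail. It also proves Olver's conjectures for incompressible flow in every dimension and on every manifold.

## 1. Introduction

### 1.1 Setting

Let $(M,g)$ be a connected oriented Riemannian manifold of dimension $n\ge 2$. We study
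$$u_t+\nabla_uu=-\rho^{-1}\nabla p,\qquad \rho_t+\operatorname{div}(\rho u)=0,\qquad S_t+u(S)=0$$
in three models.

* **(A) Adiabatic flow.** Here $p=P(\rho,S)$ is smooth on a product of open intervals with $\rho>0$. We assume $P_\rho>0$ everywhere and $P_S\ne0$ on a dense set.
* **(B) Barotropic flow**, including shallow water. There is no $S$, and $p=P(\rho)$ with $P_\rho>0$.
* **(C) Incompressible flow.** There is no $S$, $\rho=1$, and $p$ is an unknown.

Write $U=(p,u,S)$. In (B) and (C), all terms involving entropy are omitted. In (A) and (B), the internal energy $e$ satisfies $\rho^2e_\rho=P$.

A tensor field is *local* if it depends smoothly on $t$, $x$, $U$ and finitely many derivatives of $U$, and is defined for all admissible values of these. As usual, local tensors are identified when they agree on formal solutions. The operators $D_t,D_i,\nabla,d$ and the Lie derivative $L$ act as total derivatives. Put
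$$\mathfrak D=D_t+L_u,\qquad \dot\Phi=\mathfrak D\Phi .$$

* A *conservation law* is a local pair $(T,\Psi)$ with $D_tT+\operatorname{div}\Psi=0$. It is *trivial* if, locally in $(t,x)$, it is the space-time divergence of a local bivector.
* A *symmetry* is a local solution $X=(X_p,X_u,X_S)$ of the linearized equations.
* A local tensor $\Phi$ is *advected* if $\dot\Phi=0$.

### 1.2 Previous results

For compressible flow in $\mathbb R^n$, Anco and Dar [2, 3] classified the conserved densities of order zero and the first-order densities of vorticity type. Anco, Dar and Tufail [4] classified the densities of order zero on Riemannian manifolds, for moving domains and moving surfaces. They left the vorticity class open, and called the classification at arbitrary order "a hard challenge for future work". Families of vorticity invariants were constructed in [1, 5, 8]. I know of no classification at all orders for a compressible fluid with $n\geq2$.

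For incompressible flow, Olver [12] conjectured in 1982 that the classical conservation laws and symmetries are the only ones. In $\mathbb R^3$, Serre [13] treated first-order densities, and Cheviakov and Oberlack [6] treated second-order multipliers. Shevyakov [14] recently proved both conjectures in $\mathbb R^3$, even locally in jet space. The uniqueness theorem for helicity in [7] concerns a different question, namely invariance under all volume-preserving maps.

The completeness statements below are new for (A) and (B) in every dimension. For (C) they are new outside flat three-dimensional space, in particular for plane flow.

### 1.3 Results

Let $\alpha=u^\flat$, $\omega=d\alpha$ and $\mu=\rho\,\mathrm{vol}$. In (A) put $\sigma=dS$ and $n'=n-1$. In (B) and (C) put $\sigma=1$ and $n'=n$. Define a vector field $W$, and in the even case a scalar $q$, by

* *even case*, $n'=2m$: $\quad q\mu=\sigma\wedge\omega^m,\qquad i_W\mu=\sigma\wedge dq\wedge\omega^{m-1}$;
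* *odd case*, $n'=2m+1$: $\quad i_W\mu=\sigma\wedge\omega^m$.

Let $I$ be the list of those among $S,q$ that are defined. If the list is empty, a function of $I$ is a constant.

The *Casimir laws* are the classical conservation laws whose densities $T\,\mathrm{vol}$ are linear combinations of

* $F(I)\mu$, with $F$ smooth;
* the helicity $\alpha\wedge\omega^m$, in the odd case of (B) and (C);
* $F(S)\,\omega^{m+1}$, in the odd case of (A).

**Theorem 1.** *Up to a trivial law, every conservation law is the sum of a Casimir law and one of the following.*

*In (A) and (B), the law with density*
$$T=\tau(t)\rho\big(\tfrac12|u|^2+e\big)+\rho\langle Z,u\rangle+\rho\phi,\tag{1.1}$$
*where $Z=Z(t,x)$ and $\phi=\phi(x)$ satisfy $L_Zg=-\dot\tau g$ and $Z_t=-\nabla\phi$. Here $\tau$ is constant unless $P=P_0+P_1(S)\rho^{1+2/n}$ with $P_0$ constant. In that case we normalize $e=\frac n2P_1\rho^{2/n}-P_0/\rho$.*

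*In (C), the law*
$$T=\tfrac12\tau|u|^2+\langle Z,u\rangle,\qquad \Psi=(T+\tau p+\phi)u+pZ,\tag{1.2}$$
*where $\tau$ is constant, and $Z(t,x)$ and $\phi(t,x)$ satisfy $L_Zg=0$ and $Z_t=-\nabla\phi$.*

For example, an ideal gas in $\mathbb R^3$ has exactly the laws of energy, momentum, angular momentum and centre of mass, and Ertel's family $\rho F(S,q)$. There are two more when the adiabatic exponent is $5/3$.

**Theorem 2.** *In all three models every symmetry is a point symmetry. More precisely,*
$$X=\tau(t)U_t-L_ZU+Y(t,x,U),\qquad X_u=\mathfrak D(\tau u+Z),$$
*with $Z=Z(t,x)$.*

**Theorem 3.** *In all three models the following hold, with $f$ denoting smooth functions.*

1. *The advected scalars are $f(I)$, and the advected $n$-forms are $f(I)\mu$.*
2. *The advected symmetric contravariant $k$-tensors are $f(I)W^{\otimes k}$.*
3. *The advected forms of degrees $1,\dots,n-1$ are the combinations, with coefficients $f(I)$, of the forms $\sigma\wedge\omega^j$ and, in the even case, $dq$ and $\sigma\wedge dq\wedge\omega^j$.*

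Following [4], a local $l$-form $\Theta$ with $1\le l\le n-1$ is a *conserved density on moving surfaces* if $\dot\Theta$ is closed. It is trivial if $\Theta$ is closed.

**Corollary 4.** *In (A) and (B), modulo trivial ones, the conserved densities on moving $l$-dimensional surfaces are the forms of degree $l$ among the following: $F(I)\sigma\wedge\omega^j$ in the even case, constant multiples of $\alpha\wedge\omega^j$ in (B), and $F(S)\omega^j$ in (A).*

Thus Kelvin's circulation is the only such law for a barotropic fluid in three dimensions.

The hypotheses cannot simply be dropped. For $n=1$ there are higher-order symmetries [15]. If $P_\rho\equiv0$ there are further conservation laws [4]. If $S$ is retained but $P_S\equiv0$, then for $n=3$ the scalars $(\rho^{-1}\operatorname{curl}u\cdot\nabla)^jS$ are advected for every $j$.

### 1.4 Method

The linearization of a symmetry acts on high-frequency waves through a polynomial symbol. In a compressible fluid, its action on sound waves vanishes when the order exceeds one. The remaining waves obey amplitude equations of the kind used in stability theory [10]. The main step, Lemma 6, shows that these equations have no local solutions polynomial in the wave vector. The existence of such a solution imposes algebraic conditions on the background flow, so it can be tested on one well-chosen potential flow. The same lemma forces advected tensors to be diffeomorphism-equivariant, and Darboux's theorem then classifies them.

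Two ideas used here also underlie [14]: passing from symmetries to conservation laws through the Hamiltonian map, and comparing harmonic with transverse waves in the incompressible case.

## 2. The linearized and adjoint equations

We write $F'$ for the linearization of a local quantity $F$. Symbols of operators are obtained by replacing $D_i$ with $\xi_i$. On functions of a covector $\xi$, the derivative $L_u$ acts through the cotangent lift. For a scalar $a(\xi)$ this means
$$\dot a=D_ta+u^iD_ia-a_{\xi_i}\xi_jD_iu^j .$$
If $R$ is a spatial operator with principal symbol $r$, then $[\mathfrak D,R]$ has symbol $\dot r$ in the same order. We write $\operatorname{Sym}_0$ for the trace-free symmetric part. For real $\eta\neq0$ and real $v$,
$$\operatorname{Sym}_0(\eta\otimes v)=0\ \Longrightarrow\ v=0.\tag{2.1}$$

In (A) and (B) we eliminate time derivatives, so local functions are functions of unconstrained spatial jets. Regard $\nu=1/\rho$, $c=\sqrt{P_\rho}$ and $\kappa=\rho c^2$ as functions of $(p,S)$. Then $\nu_S\ne0$ exactly where $P_S\neq0$. Let $h=e+\nu p$ be the enthalpy and $\theta=\partial_Se(\rho,S)$ the temperature. The equations read
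$$\dot\mu=0,\qquad\dot S=0,\qquad\dot\alpha=d(\tfrac12|u|^2-h)+\theta\,dS .$$
In particular $\sigma\wedge\omega$ is advected, and so is every tensor listed in Theorem 3.

A variation $w=(\varpi,b,s)=(\delta p,\delta\alpha,\delta S)$, with $\delta u=b^\sharp$, satisfies the linearized equations
$$\mathfrak D\delta\mu=-L_{\delta u}\mu,\qquad \dot s=-\delta u(S),\qquad \dot b=-i_{\delta u}\omega-d(\nu\varpi)+\delta\theta\,dS-s\,d\theta.\tag{2.2}$$
Equivalently $\mathcal Pw=0$, where $\mathcal P=\mathfrak D+N(\nabla)+B$ and
$$N(\xi)w=(\kappa\langle\xi,b\rangle,\ \nu\varpi\xi,\ 0),$$
$$Bw=\big(\langle b,dp\rangle+\delta\kappa\operatorname{div}u,\ \ i_{b^\sharp}\omega+\delta\nu\,dp,\ \ \langle b,dS\rangle\big).$$
The matrix $N(\xi)$ has simple eigenvalues $\pm c|\xi|$. The spectral projection onto its kernel is
$$\pi(\varpi,b,s)=(0,\Pi b,s),$$
where $\Pi$ is the orthogonal projection onto $\xi^\perp$.

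A triple $Q=(V,\chi,\psi)$, consisting of a vector field and two scalars, pairs with a variation through the $n$-form $b(V)\mu+\chi\,\delta\mu+\psi s\mu$. The standard Hamiltonian operator [11] assigns to $Q$ the variation $\mathcal HQ$ given by
$$\delta\mu=-L_V\mu,\qquad\delta S=-V(S),\qquad\delta\alpha=-i_V\omega-d\chi+\psi\,dS.\tag{2.3}$$
Integration by parts in (2.2) shows that the adjoint equation $\mathcal P^*Q=0$ is
$$\dot V=\delta u,\qquad\dot\chi=\nu\,\delta p,\qquad\dot\psi=\delta\theta+V(\theta),\tag{2.4}$$
with the variations (2.3) on the right. Applying $\mathfrak D$ to (2.3), and using (2.4) and $\dot\omega=d\theta\wedge dS$, shows that $\mathcal HQ$ then solves (2.2).

In (C) take $h=p$ and $\nu=1$. The adjoint equations are $\operatorname{div}V=0$ and the first equation in (2.4). The second equation defines the pressure component of $\mathcal HQ$, which again solves the linearized equations.

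We use the following standard fact [9, Chapter 5]. It applies because our systems are square, with principal symbol of nonzero determinant. Every conservation law has a *characteristic* $Q$, which is a local solution of the adjoint equations, and the law is trivial exactly when $Q=0$. In (A) and (B), $Q$ is the variational derivative of $T$ under the pairing above. In (C), $V$ and $\chi$ are the multipliers of the momentum equation and of $\operatorname{div}u$.

## 3. Natural tensors

Call a local tensor *natural* if it has these three properties:

* it depends only on the spatial jet of $(\mu,\alpha,S)$, and not explicitly on $t$;
* it is unchanged by $\alpha\mapsto\alpha+d\chi+\psi\,dS$;
* it is equivariant under orientation-preserving local diffeomorphisms acting on $(\mu,\alpha,S)$. In (C) we use only volume-preserving ones.

Sections 5.1 and 6.1 show that advected tensors are natural. Theorem 3 then follows from the next proposition.

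**Proposition 5.** *Natural tensors of the types considered in Theorem 3 have the forms stated there.*

*Proof.* Call a jet generic if $W\ne0$ and, in the even case, $q\ne0$. Generic jets are dense. Apply Darboux's theorem to a generic germ, on the level sets of $S$ in model (A). We obtain coordinates $(S,x_i,y_i)$ in the even case and $(S,x_i,y_i,z)$ in the odd case such that, with $\omega_0=\sum_{i=1}^m dx_i\wedge dy_i$,
$$\sigma\wedge\omega=\sigma\wedge\omega_0,\qquad
\begin{cases}x_1=q,\quad \mu=q^{-1}\sigma\wedge\omega_0^m&\text{(even)},\\ \mu=\sigma\wedge\omega_0^m\wedge dz&\text{(odd)}.\end{cases}$$
By the Poincaré lemma, $\sigma\wedge\omega$ determines $\alpha$ up to $d\chi+\psi\,dS$. Hence the components of a natural tensor $\Phi$ in these coordinates are universal functions of $I$.

In the even case put $z=y_1$. In both cases the coordinates are now $(I,x',z)$, where $x'$ consists of the remaining Darboux pairs, with symplectic form $\omega'$. Also $W\parallel\partial_z$. After centring the coordinates, the following linear maps preserve the normal form, and therefore the value of $\Phi$:

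1. symplectic maps of $x'$;
2. $z\mapsto z+{}$ a linear function of $I$;
3. $z\mapsto z+\ell(x')$ with $\ell$ linear, accompanied in the even case by $x'\mapsto x'+x_1v$, where $i_v\omega'=-d\ell$;
4. in (A), $x'\mapsto x'+Sv$ for any $v$.

Maps 2 and 3 carry any covector $\xi$ with $\xi(\partial_z)\ne0$ to $\xi(\partial_z)\,dz$. So an invariant homogeneous polynomial in $\xi$ is a multiple of $\xi(W)^k$.

Now let $\Phi$ be a form of degree less than $n$. The symplectic-invariant forms in $x'$ are the polynomials in $\omega'$. So, by 1, $\Phi$ is a polynomial in $dI$, $dz$ and $\omega'$.

In the odd case, 2 and 3 show that $i_{\partial_z}\Phi$ is annihilated by wedging with every $dI$ and $dx'$. For degree reasons it vanishes.

In the even case, 2 shows that $dz$ occurs only through $dx_1\wedge dz$. Thus $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ is a polynomial in $dI,\omega_0$, and $\Phi_2$ is a polynomial in $dS,\omega'$ divisible by $\omega'$. Map 3 gives $dx_1\wedge i_v\Phi_2=0$ for all $v$ in the $x'$-space, so $\Phi_2=0$.

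In both cases $\Phi$ is therefore a polynomial in $dI$ and $\omega_0$. In (A), maps 2 and 4 also give $dS\wedge i_v\Phi=0$ for all $v\in\ker dI$. So the terms not divisible by $dS$ are multiples of $1$ and $dq$. This gives the stated forms at generic jets.

The coefficients are smooth wherever $W\ne0$, because the listed tensors of each type are independent there. In the even case, the family
$$\omega=(q_0+x_1)\,dx_1\wedge dy_1+\omega',\qquad\mu=\sigma\wedge\omega_0^m$$
has $W\ne0$ and $q=q_0$ at the origin, for every $q_0\in\mathbb R$. Hence the functions $f(I)$ extend smoothly across $q=0$. The formulas then hold at all jets by continuity. ∎

## 4. There are no polynomial vortex waves

Sections 4 and 5 concern models (A) and (B).

**Lemma 6.** *Let $r(\xi)$ be a homogeneous polynomial in $\xi$ with local coefficients. Let its values be linear maps from a tensor bundle $E$ to the bundle of variations, and suppose $\pi r=r$. Assume that either*

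*(a) $\pi(\dot r+Br)=0$, or*

*(b) $E$ is the bundle of variations, $r\pi=r$, and $\pi(\dot r+[B,r])\pi=0$.*

*Then $r=0$.*

*Proof.* In case (b), both $r$ and $\dot r$ annihilate the vectors $(1,0,0)$ and $(0,\xi,0)$, which span $\ker\pi$. So the equation in (b) is $\pi(\dot r+Br)=rB\pi$.

**Step 1: the background may be chosen freely.** Since $\dot r=\dot\pi r+\pi\dot r$, either equation expresses $|\xi|^4\dot r$ linearly in $r$. The coefficients are polynomial in $\xi$ and in the first derivatives of $U$. Multiplication by $|\xi|^4$ is injective on polynomials, so it has a left inverse depending smoothly on $x$.

In a chart, let $y$ be the column of coefficients of $r$, and put $\mathcal D=D_t+u^iD_i$. The hypotheses are then equivalent to a system
$$\mathcal Dy=Ky,\qquad Cy=0.\tag{4.1}$$
The entries of $K$ and $C$ are smooth in $(x,U)$ and polynomial in the derivatives of $U$. The same is true of the matrices
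$$C_0=C,\qquad C_{j+1}=\mathcal DC_j+C_jK,$$
and $C_jy=0$ for all $j$.

Suppose $y\ne0$ at some jet, lying over $(t_0,x_0,U_0)$. In (A) we may assume $P_S\neq0$ there. The maximal minors of each stacked matrix $(C_0;\dots;C_j)$ vanish near this jet. Being polynomial, they vanish at every jet over $(t_0,x_0,U_0)$. So at every infinite jet $\mathfrak j$ over this point, the matrices $C_j(\mathfrak j)$ have a common kernel vector $y_0\ne0$.

Replace each local function $F$ by its formal series along a particle path,
$$\sum_{j\ge0}\frac{\epsilon^j}{j!}(\mathcal D^jF)(\mathfrak j)\in\mathbb R[[\epsilon]].$$
This is a ring homomorphism taking $\mathcal D$ to $d/d\epsilon$. The formal solution of $dy/d\epsilon=Ky$ with $y(0)=y_0$ satisfies $Cy=0$, since the $j$th derivative of $Cy$ at $0$ is $C_j(\mathfrak j)y_0$.

Thus for every such $\mathfrak j$, the hypotheses have a nonzero formal solution $r(\epsilon,\xi)$ that is polynomial in $\xi$. We express it in a formal frame that is orthonormal at $\epsilon=0$ and is carried by the flow. In this frame $\mathfrak D$ is $d/d\epsilon$ at fixed $\xi$.

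**Step 2: choice of background.** Take $S$ constant and $\alpha=d\varphi$. The series of $dS$ and $\omega$ then vanish, since $\mathfrak D\,dS=0$ and $\dot\omega=d\theta\wedge dS$. Let $\gamma(\epsilon)$ be the matrix of $g^{-1}$ in the transported frame, and put
$$\eta(\epsilon)=-\int_0^\epsilon\nu_S\,dp .$$
We claim that all Taylor coefficients of $\gamma$ and $\eta$ of positive order can be prescribed freely, subject to the symmetry of $\gamma$.

Their derivatives of order $j+1$ at $0$ are the values of
$$-2\,\mathfrak D^j\big(\nabla^{(a}u^{b)}\big)\qquad\text{and}\qquad-\mathfrak D^j(\nu_S\,dp).$$
These involve the Taylor coefficients of $(p,\varphi)$ up to degrees $(j+1,j+2)$. In normal coordinates, the top-degree terms contribute $-2\partial^2\tilde\varphi$ and $-\nu_S\,d\tilde p$, where $(\tilde p,\tilde\varphi)$ is obtained from them by $j$ applications of the constant-coefficient map
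$$(p,\varphi)\mapsto(-\kappa\Delta\varphi,\,-\nu p).$$
This map sends pairs of homogeneous polynomials of degrees $(i+1,i+2)$ onto pairs of degrees $(i,i+1)$. The claim follows by induction on $j$.

Choose the series $\gamma^{ab}$ $(a\le b)$ and $\eta_a$ algebraically independent over $\mathbb R$. For instance, take the series $\gamma^{ab}-\delta^{ab}$ and $\eta_a$ of the form $\exp(c_i\epsilon)-1$, with rationally independent $c_i$.

**Step 3: contradiction.** Let $G(\varpi,b,s)=(\varpi,b+s\eta,s)$. On this background equation (a) is $\pi(\dot r-\dot Gr)=0$, and equation (b) is $\pi(\dot r-\dot Gr+r\dot G)=0$. Since $\dot GG=\dot G$, a solution $r$ of (b) gives a polynomial solution $rG$ of (a). So it suffices to treat (a).

A column $(0,b,s)$ of $r$ satisfies $\dot s=0$ and $\dot b\equiv s\dot\eta$ modulo $\xi$. With initial values $b_0(\xi)$ and $s_0(\xi)$, we obtain $s=s_0$ and
$$b=b_0+s_0\eta-\frac{\gamma(\xi,\,b_0+s_0\eta)}{\gamma(\xi,\xi)}\,\xi .$$
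Since $b$ is polynomial in $\xi$, the form $\gamma(\xi,\xi)$ divides each $\xi_i\,\gamma(\xi,b_0+s_0\eta)$ over the field $\mathbb R((\epsilon))$. It therefore does so over the subfield $\mathbb R(\gamma,\eta)$. By algebraic independence and Gauss's lemma, it does so in the polynomial ring $\mathbb R[\gamma,\eta,\xi]$.

Now fix a real $\xi\ne0$ and any real $\eta$. Every symmetric bilinear form $\gamma$ with $\gamma(\xi,\xi)=0$ also satisfies $\gamma(\xi,b_0+s_0\eta)=0$. Hence $b_0+s_0\eta$ is parallel to $\xi$ for all $\eta$. As $n\ge2$, this gives $s_0=0$ and $b_0\parallel\xi$. But $b_0\perp\xi$, so $b_0=0$. This contradicts $y_0\ne0$. In (B) the proof is the same with $s$ and $\eta$ deleted. ∎

## 5. Compressible flow

We compute symbols at the centre of normal coordinates, where $D_i\pi=0$. From $N\pi=\pi N=0$ we get
$$\pi N_{\xi_i}\pi=0,\qquad (D_iN)\pi=0.\tag{5.1}$$

### 5.1 Advected tensors are natural

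Let $\dot\Phi=0$. For arbitrary $Q=(V,\chi,\psi)$ define the linear spatial operator
$$\Lambda Q=\Phi'[\mathcal HQ]+L_V\Phi .$$
Suppose $Q$ solves (2.4). Linearizing $\dot\Phi=0$ gives $\mathfrak D(\Phi'[\mathcal HQ])=-L_{\delta u}\Phi$, while $\mathfrak DL_V\Phi=L_{\dot V}\Phi=L_{\delta u}\Phi$. Thus $\mathfrak D\Lambda Q=0$.

Identify dual bundles using $n$-forms, so that $\mathfrak D^*=-\mathfrak D$. The operator $\mathfrak D\Lambda+\Lambda\mathcal P^*$ contains no time derivatives. It annihilates all formal solutions of (2.4), whose initial jets are arbitrary, so it is zero. Taking adjoints,
$$\mathcal P\Lambda^*=\Lambda^*\mathfrak D .$$
Let $r$ be the principal symbol of $\Lambda^*$ and $r_1$ the next term. The two highest orders give
$$Nr=0,\qquad \dot r+N_{\xi_i}D_ir+Br+Nr_1=0 .$$
So $r=\pi r$, and (5.1) gives $\pi(\dot r+Br)=0$. Lemma 6(a) shows that $r=0$. Hence $\Lambda=0$.

We now apply $\Lambda=0$ to three choices of $Q$.

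* Taking $V=0$ gives invariance under $\alpha\mapsto\alpha+d\chi+\psi\,dS$.
* Taking $Q=(V,\alpha(V),0)$ gives $\Phi'[L_V(\mu,\alpha,S)]=L_V\Phi$. Integrating along isotopies gives equivariance. Indeed, any finite jet of an orientation-preserving local diffeomorphism can be joined to the identity, and the Jacobian along the path can be chosen to keep $\rho$ in its interval.
* Taking $Q=(u,\frac12|u|^2+h,\theta)$ gives $\mathcal HQ=U_t$. So the explicit time derivative is $\partial_t\Phi=\dot\Phi-\Lambda Q=0$.

Thus $\Phi$ is natural, and Theorem 3 holds in (A) and (B).

### 5.2 Symmetries

Let $X$ be a symmetry of order at most $k$, where $k\ge1$. Let $r$ be the symbol of $X'$ in order $k$. Linearizing $\mathcal PX=0$ gives $[\mathcal P,X']=-\mathcal P'[X]$. Here $\mathcal P'[X]$, the variation of $\mathcal P$ in the direction $X$, has order at most one. Therefore $[N,r]=0$ and
$$\dot r+N_{\xi_i}D_ir-r_{\xi_i}D_iN+[B,r]+[N,r_1]=-\delta_{k1}\big(\xi(X_u)+N'[X]\big).\tag{5.2}$$

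Let $\pi_+$ be the spectral projection of $N$ for the eigenvalue $H=c|\xi|$. The other acoustic projection is $\pi_+(-\xi)$. We have $r\pi_+=\pi_+r=a\pi_+$ for a scalar $a(\xi)$, homogeneous of degree $k$.

Put $\tilde N=N-H$ and $\tilde r=r-a$. These commute, and $\pi_+$ annihilates them on both sides. So any first derivative of $\tilde N$ or $\tilde r$ vanishes when placed between two factors $\pi_+$. Moreover
$$\pi_+(\tilde N_{\xi_i}D_i\tilde r-\tilde r_{\xi_i}D_i\tilde N)\pi_+=(\pi_+)_{\xi_i}[\tilde N,\tilde r]\,D_i\pi_+=0 .$$
Multiplying (5.2) by $\pi_+$ on both sides thus gives
$$\dot a+H_{\xi_i}D_ia-a_{\xi_i}D_iH=-\delta_{k1}\big(\xi(X_u)+c'[X]\,|\xi|\big).\tag{5.3}$$

**The case $k\ge2$.** Suppose $a$ has differential order $j\ge1$ in $U$, and let $\hat a(\eta)$ be the symbol of $a'$ in that order. The terms of order $j+1$ in (5.3) give
$$\hat a(\eta)\big(c\langle\xi,\eta\rangle/|\xi|-N(\eta)\big)=0 .$$
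The matrix is invertible when $\eta$ is neither parallel nor orthogonal to $\xi$. So $\hat a=0$, and $a$ has order zero.

The coefficients of $D_iu^j$ and $D_ip$ in (5.3) now give
$$H_{\xi_i}a_{u^j}-\kappa a_p\delta_{ij}-a_{\xi_i}\xi_j=0,\qquad H_{\xi_i}a_p-\nu a_{u^i}-c_p|\xi|a_{\xi_i}=0 .$$
Contracting both indices of the first equation with a vector orthogonal to $\xi$ gives $a_p=0$. Contracting it with $\xi_i$ then gives $Ha_u=ka\,\xi$. Differentiating this in $p$ gives $c_pa_u=0$, hence $c_pa=0$, hence $c_pa_\xi=0$. The second equation now gives $a_u=0$, so $a=0$.

Thus $r=\pi r\pi$. By (5.1) and (5.2), $r$ satisfies Lemma 6(b), so $r=0$. By descent, $X$ has order at most one.

**The case $k=1$.** The velocity block of $[N,r]=0$ is $\nu\,\xi\,r_{pu}=\kappa\,r_{up}\,\xi^{T}$. Since $r$ is linear in $\xi$, this gives $r_{up}=-\tau\nu\xi$ and $r_{pu}=-\tau\kappa\xi^T$ for a local scalar $\tau$. Write $r_{pp}=-\xi(\zeta)$ for a local vector $\zeta$, and put
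$$r^0=r+\tau N+\xi(\zeta).$$
This matrix commutes with $N$, and $r^0_{pp}=r^0_{pu}=0$. So its acoustic eigenvalues vanish. Hence $r^0=\pi r^0\pi$ and $a=-\xi(\zeta)-\tau H$. The parts of (5.3) that are odd and even in $\xi$ give, respectively,
$$X_u=\dot\zeta+c^2\nabla\tau,\qquad \operatorname{Sym}_0\nabla\zeta=\tau\operatorname{Sym}_0\nabla u.\tag{5.4}$$

Both $\tau$ and $\zeta$ have order at most one. By (2.1), the second-derivative terms in the second equation show that $\zeta$ has order zero. Its left side is then affine in $\nabla U$ and vanishes whenever $\operatorname{Sym}_0\nabla u$ does. So it is a linear function of $\operatorname{Sym}_0\nabla u$ for which every vector is an eigenvector. Hence $\tau$ has order zero.

Comparing first derivatives and using (2.1) gives $\zeta_p=\zeta_S=0$ and $\zeta_u=\tau\,\mathrm{Id}$. As $n\ge2$, equality of mixed partial derivatives gives $\tau=\tau(t,x)$, and so $\zeta=\tau u+Z(t,x)$. What remains is $\operatorname{Sym}_0(\nabla Z+\nabla\tau\otimes u)=0$ for all $u$. So $\tau=\tau(t)$ and $X_u=\dot\zeta$.

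Finally, multiply (5.2) by $\pi$ on both sides. The term $\tau N$ contributes nothing. The term $-\xi(\zeta)$ contributes $-\xi(\dot\zeta)\pi$, which equals the right side. So $r^0$ satisfies Lemma 6(b) and vanishes. Thus $X-\tau U_t+L_ZU$ has order zero, and Theorem 2 holds in (A) and (B). ∎

## 6. Incompressible flow

### 6.1 Advected tensors are natural

A formal solution at $(t,x)$ is given by spatial Taylor series $u$ and $p_j=\partial_t^jp$ for $j\geq0$. They are subject only to $\operatorname{div}u=0$ and to the equations $\Delta p_j=G_j[u,p_0,\dots,p_{j-1}]$ obtained by differentiating the pressure equation.

For $j\ge0$, say that a local function has *level* $\le j$ if it does not involve $p_j,p_{j+1},\dots$. Say that it has level $-1$ if it involves only $t$, $x$ and the spatial jet of $\omega$. The data of level $j-1$ determine those of level $j$ up to the substitution
$$p_{j-1}\mapsto p_{j-1}-\varphi\quad(j\ge1),\qquad u\mapsto u+\nabla\varphi\quad(j=0),$$
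where $\varphi$ is an arbitrary harmonic series. If $F$ has level $\le j$, its derivative along this substitution equals the derivative of $D_tF$ along $p_j\mapsto p_j-\varphi$. Hence, for $j\geq0$:
$$\text{if $F$ and $D_tF$ have level $\le j$, then $F$ has level $\le j-1$.}\tag{6.1}$$
Also, every homogeneous Euclidean harmonic polynomial is the leading term of a harmonic series in normal coordinates, because the Euclidean Laplacian is surjective on polynomials.

**Lemma 7.** *Let $\Phi$ be a local tensor, or a local function of $\xi\neq0$ with values in $\operatorname{End}(T^*M/\xi)$. Suppose $\dot\Phi=\mathcal M\Phi$, where the linear map $\mathcal M$ depends only on $x,\xi,\omega$. Then $\Phi$ has level $-1$, it is equivariant under volume-preserving local diffeomorphisms for each $t$, and $\partial_t\Phi=\mathcal M\Phi$.*

*Proof.* Repeated use of (6.1) shows that $\Phi$ has level $-1$. The equation becomes
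$$\partial_t\Phi-\Phi'[L_u\omega]+L_u\Phi=\mathcal M\Phi .$$
Replace $u$ by $u+\nabla\varphi$, with $\varphi$ harmonic, and subtract. For $V=\nabla\varphi$ we obtain
$$\Phi'[L_V\omega]=L_V\Phi,\tag{6.2}$$
as an identity of Taylor series for all closed $\omega$.

The formal divergence-free fields $V$ satisfying (6.2) form a Lie algebra, closed under formal limits. Their leading terms form a graded Lie algebra containing the gradients of all homogeneous harmonic polynomials. It therefore contains the constant fields, and also $\mathfrak{sl}_n$, which is generated by the trace-free symmetric matrices. The homogeneous divergence-free fields of each degree form an irreducible $\mathfrak{sl}_n$-module, so it contains all of them.

Thus (6.2) holds for every divergence-free $V$. Integration along isotopies gives equivariance, and $V=u$ gives the last assertion. ∎

Taking $\mathcal M=0$ completes the proof of Theorem 3.

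**Lemma 8.** *Define $\Omega\in\operatorname{End}(T^*M/\xi)$ by $\Omega b=i_{(\Pi b)^\sharp}\,\omega$. A local $\Sigma(\xi)\in\operatorname{End}(T^*M/\xi)$ with $\dot\Sigma+[\Omega,\Sigma]=0$ is scalar.*

*Proof.* By Lemma 7, $\Sigma$ is equivariant and $\partial_t\Sigma+[\Omega,\Sigma]=0$. At a generic jet with $\xi(W)\ne0$, choose the coordinates of Section 3 so that $\xi\parallel dz$. Then $\Sigma$ commutes with all symplectic maps of $x'$. This makes it scalar if $n$ is odd or $n=2$.

For even $n\ge4$, it acts by one scalar on $dq$ and by another on the span of the $dx'$. The off-diagonal part of the equation shows that these scalars agree unless $\Omega\,dq$ is a multiple of $dq$ modulo $\xi$. The latter forces $(\Pi\,dq)^\sharp\parallel\omega^{-1}\xi$. This fails on a dense set, since $dq$ can be varied freely with $\omega(x)$ and $\xi$ fixed. Continuity finishes the proof. ∎

### 6.2 Symmetries

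Variations are now $w=(\varpi,b)$. The linearized operator is $\mathcal P=J\mathfrak D+N(\nabla)+B$, where
$$Jw=(0,b),\qquad N(\xi)w=(\langle\xi,b\rangle,\varpi\xi),\qquad Bw=(0,i_{b^\sharp}\omega).$$
We use space-time symbols, with $D_t\mapsto\xi_0$, and put $\lambda=\xi_0+\xi(u)$. In an orthonormal frame the principal symbol $\mathsf A=\lambda J+N$ is symmetric, and
$$\det\mathsf A=-\lambda^{n-1}|\xi|^2,\qquad \mathsf Av=(|\xi|^2,0)\quad\text{for }v=(-\lambda,\xi).$$
The *null cone* is the set of complex $\xi$ with $|\xi|^2=\sum\xi_i^2=0$.

The linearization of a local function is defined modulo left multiples of $\mathcal P$. Let $\mathcal R$ be the module of polynomial combinations of the rows of $\mathsf A$. If the rows of a principal symbol lie in $\mathcal R$, the order of the linearization can be lowered. The coefficients needed for this are smooth, because multiplication by $\mathsf A$ is injective on polynomial rows.

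Direct calculation shows that the rows of $|\xi|^2(1-\pi)$ and of $\lambda|\xi|^2\,\mathrm{Id}$ lie in $\mathcal R$. Also, since $\xi_i$ is coprime to $\det\mathsf A$, every polynomial row $\varrho$ satisfies
$$\xi_i\varrho\in\mathcal R\ \Longrightarrow\ \varrho\in\mathcal R.\tag{6.3}$$

Let $X$ be a symmetry, with $X'$ of order at most $k\ge1$ and symbol $r$ in that order. Linearization gives $\mathcal PX'=\tilde R\mathcal P-\mathcal P'[X]$ for some operator $\tilde R$. As $\det\mathsf A\ne0$, this operator has order at most $k$, and its symbol satisfies $\mathsf Ar=\tilde r\mathsf A$.

**Step 1: the symbol may be taken scalar.** Write $rv=(\varrho_p,\varrho_b)$. Modulo $|\xi|^2$ we have $\lambda\varrho_b+\varrho_p\xi\equiv0$. Setting $\lambda=0$ shows that $\varrho_p\equiv-\lambda a$ for some polynomial $a$, and then $rv\equiv av$.

Adding multiples of the first row of $\mathsf A$, we arrange that $rv=av$. Adding multiples of the other rows, which annihilate $v$, we make the $b$-columns of $r^0=r-a$ independent of $\lambda$. Then $r^0v=0$ forces $r^0(1,0)=r^0(0,\xi)=0$. For $\lambda=0$ and real $\xi\ne0$, the matrix $r$ preserves $\ker\mathsf A=\operatorname{im}\pi$. Thus
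$$r=a(\lambda,\xi)+r^0(\xi),\qquad r^0=\pi r^0\pi .$$

In particular $r$ commutes with $\mathsf A$, so $\tilde r=r$. At the centre of normal coordinates, the terms of order $k$ give
$$\{\lambda,a\}J+N(Da)+\dot r^0+N_{\xi_i}D_ir^0+[B,r^0]+[\mathsf A,r_1]=r_2\mathsf A-\delta_{k1}\xi(X_u)J\tag{6.4}$$
for some polynomial matrices $r_1,r_2$. Here $Da=(D_ia)$ is taken at fixed $\xi_0$, and $\{\ ,\ \}$ is the space-time Poisson bracket.

Write $a=\sum_{j=0}^ka_j(\xi)\lambda^j$. At $\lambda=0$ we have $\{\lambda,a\}=\dot a_0$. Set $\lambda=0$ in (6.4) and multiply by $\pi$ on both sides. On $T^*M/\xi$ this gives
$$\big(\dot a_0+\delta_{k1}\xi(X_u)\big)\mathrm{Id}+\dot r^0+[\Omega,r^0]=0 .$$
Lemma 8, applied to the trace-free part, shows that $r^0=f\pi$ for a scalar polynomial $f$. Since $r^0$ is polynomial, $|\xi|^2$ divides $f$. So the rows of $f(1-\pi)$ lie in $\mathcal R$. We may therefore absorb $f$ into $a$ and assume $r^0=0$.

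With this choice, the last equation gives
$$\dot a_0=-\delta_{k1}\,\xi(X_u).\tag{6.5}$$
Next multiply (6.4) by $v^T$ and $v$, with $\xi$ null. Since $v^TJv=0$ and $v^TN(\eta)v=-2\lambda\langle\xi,\eta\rangle$, we get
$$\partial a=0\quad\text{on the null cone},\qquad \partial:=\langle\xi,\nabla\rangle\ \text{ at fixed }\xi_0.\tag{6.6}$$
The derivation $\partial$ annihilates $|\xi|^2$, so it acts on functions on the null cone.

**Step 2: the case $k\ge2$.** By (6.5) and Theorem 3, $a_0=f(I)\,\xi(W)^k$. Put $\beta=\partial\lambda=\langle\nabla_\xi u,\xi\rangle$. On the null cone, (6.6) reads
$$\partial a_j+(j+1)\beta\,a_{j+1}=0,\qquad a_{k+1}=0.\tag{6.7}$$
Hence $(\beta^{-1}\partial)^{k+1}a_0=0$ on the dense set where $\beta\neq0$. In this expression $\partial^k\beta$ occurs only in the term $-\beta^{-k-2}(\partial^k\beta)\,\partial a_0$.

Fix a null $\xi\neq0$. Add to $u$ the gradient of a harmonic series with leading term $\operatorname{Re}(\bar\xi\cdot x)^{k+2}$. This changes $\partial^k\beta$. It changes neither the jet of $\omega$ nor $\partial^j\beta$ for $j<k$. Therefore $\partial a_0=0$ on the null cone.

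Suppose $f(I)\ne0$ at a generic jet. Then the field $Y=|f|^{1/k}W$ satisfies $\operatorname{Sym}_0\nabla Y=0$. By naturality, so does its image under every volume-preserving map. Choose coordinates with $\mathrm{vol}=dx$, orthonormal at the origin, with $Y(0)\parallel\partial_1$. The shear $x^2\mapsto x^2+(x^1)^2$ changes $\partial_1Y^2(0)$ and no other first derivative at the origin. This is a contradiction, so $a_0=0$.

By (6.7), all the $a_j$ now vanish on the null cone. So $\lambda|\xi|^2$ divides $a$, and the order of $X'$ can be lowered.

**Step 3: the case $k=1$.** Write $a=\tau\xi_0-\xi(Z)$ with $\tau$ and $Z$ local. Equations (6.5) and (6.6) give
$$X_u=\mathfrak D(\tau u+Z),\qquad\nabla\tau=0,\qquad\operatorname{Sym}_0\nabla Z=0 .$$
Linearize $\nabla\tau=0$ and apply (6.3) repeatedly. This gives $\tau'\equiv0$, so $\tau=\tau(t)$.

Since $\operatorname{div}X_u=0$, the scalar $\operatorname{div}Z$ is advected. Hence $L_Zg=f(I)g$, and the linearization of the right side has order at most one. If $Z'$ has order at least one, with symbol rows $\varrho_i$, the diagonal equations give $\xi_i\varrho_i\in\mathcal R$ (no sum). By (6.3), the order can be lowered.

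So $Z'$ is a matrix $\varrho$ of order zero, and $\operatorname{Sym}_0(\xi\otimes\varrho w)=0$ for every $w\in\ker\mathsf A$. Taking $\lambda=0$ and $w=(0,b)$ with $b\perp\xi$ gives $\varrho(0,b)=0$, by (2.1). Taking $w=v$ then gives $\varrho(1,0)=0$, since null vectors span $\mathbb C^n$. Thus $Z=Z(t,x)$.

Finally, the linearization of $X-\tau U_t+L_ZU$ has order zero, so this expression depends only on $(t,x,U)$. Theorem 2 is proved. ∎

## 7. Conservation laws

**Proof of Theorem 1.** Let $Q=(V,\chi,\psi)$ be the characteristic of a conservation law. By Section 2, $X=\mathcal HQ$ is a symmetry with $X_u=\dot V$. By Theorem 2, $V-\tau u-Z$ is advected. By Theorem 3,
$$V=\tau(t)u+Z(t,x)+f(I)W .$$
Varying $\alpha$ and integrating by parts gives the $V$-components of the Casimir laws:

| Case | Density | $V$ |
|---|---|---|
| even | $F(I)\mu$ | $\pm mF_{qq}W$ |
| odd, (B) or (C) | $\alpha\wedge\omega^m$ | $(m+1)W$ |
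| odd, (A) | $F(S)\omega^{m+1}$ | $(m+1)F_SW$ |

So after subtracting a Casimir law we may assume $V=\tau u+Z$. Define local functions $\phi$ and $\tilde\psi$ by
$$\chi=\tau(\tfrac12|u|^2+h)+\langle Z,u\rangle+\phi,\qquad\psi=\tau\theta+\tilde\psi .$$
The first equation in (2.4) becomes
$$(\dot\tau g+L_Zg)(u,\cdot)+Z_t^\flat+d\phi=\tilde\psi\,dS.\tag{7.1}$$

In (A) and (B), wedge this with $\sigma$. The highest derivatives in $\sigma\wedge d\phi$ show that $\phi$ has order zero. The terms containing derivatives of $u$ and $\rho$ then show that $\phi=\phi(t,x,S)$. In (C), the linearization of $d\phi$ has order zero, so (6.3) gives $\phi=\phi(t,x)$. Since $u$ and $dS$ are arbitrary, (7.1) splits into
$$L_Zg=-\dot\tau g,\qquad Z_t=-\nabla_x\phi,\qquad\tilde\psi=\phi_S.\tag{7.2}$$

In (C) we also have $\operatorname{div}Z=\operatorname{div}V=0$, so $\dot\tau=0$. Then $Q$ is the characteristic of (1.2), as required.

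In (A) and (B), $Q$ is the variational derivative of the density (1.1) with $\phi=\phi(t,x,S)$. So we may take $T$ to be this density. By (7.2), modulo a divergence,
$$D_tT=\dot\tau\big(\rho e-\tfrac n2P\big)+\rho\phi_t .$$
Hence $T$ is conserved exactly when the right side is independent of $(\rho,S)$.

If $\dot\tau\not\equiv0$, this forces $\rho e-\frac n2P=\rho\,e_0(S)+c_0$ with $c_0$ constant. Applying $\rho\partial_\rho-1$ gives
$$\tfrac n2\rho P_\rho=(1+\tfrac n2)P+c_0 .$$
So $P=P_0+P_1(S)\rho^{1+2/n}$. With the stated normalization of $e$, the quantity $\rho e-\frac n2P$ is then constant.

In every case, therefore, $\phi_t=0$. By (7.2), $\phi$ is the sum of a function of $x$ and a function of $S$. The second summand contributes a Casimir density. This proves Theorem 1. ∎

**Proof of Corollary 4.** The form $\dot\Theta$ is closed exactly when $d\Theta$ is advected.

Suppose $l+1<n$. By Theorem 3, $d\Theta$ is either $f(I)\sigma\wedge dq\wedge\omega^j$ or $f(I)\sigma\wedge\omega^j$, since these types have degrees of different parity. A form of the first type equals $d(F(I)\sigma\wedge\omega^j)$ with $F_q=\pm f$. A form of the second type is closed only if $f$ is independent of $q$. It is then $d(F(S)\omega^j)$ in (A), and a constant multiple of $d(\alpha\wedge\omega^{j-1})$ in (B).

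If $l+1=n$, then $d\Theta=f(I)\mu$ has zero variational derivative. Varying $\rho$ gives $f=0$ in the odd case and $f=qf_q$ in the even case. In the even case $d\Theta$ is therefore of the second type, with $j=m$ and a coefficient independent of $q$.

Conversely, each listed form has an advected exterior derivative. ∎
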